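\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip\noindent\ignorespaces}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof:} }
\begin{document}
\title{Morasses and Infinite Monochromatic Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta_d$ be the least cardinal $\theta$ such that every colouring of $\theta^d$ with countably many colours is constant on a product of $d$ infinite sets. Todorcevic asked whether any of the bounds $\theta_d\le\omega_{d+1}$, $d\ge 2$, is provable in ZFC. We prove the first one: every $f:\omega_3\times\omega_2\to\omega$ is constant on an infinite rectangle. In the other direction, we thin out forcings along simplified morasses and obtain, for each $k$, a model in which $\theta_d>\omega_{d+k}$ for all $d>4^k$. So the bounds with $d\ge5$ are not provable.
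\end{abstract}

\section{Introduction}

How large must a set be before every colouring of its square with countably many colours is constant on a rectangle with infinite sides? Does the answer have a bound that is independent of the continuum? What happens in higher dimensions? Call a product of infinite sets a \emph{box}, and let $\theta_d$ be the least cardinal $\theta$ such that every $f:\theta^d\to\omega$ is constant on a box. The classical arguments give
$$\omega_d\le\theta_d\le(2^{\omega})^{+(d-1)},$$
so $\theta_d=\omega_d$ under CH. Todorcevic \cite{To91} proved that, if Chang's conjecture fails, a ccc forcing makes $\theta_2>\omega_2$. Then $\theta_d>\omega_d$ for all $d\ge2$. In \cite[Chapter 9]{To07} he asks whether any of the bounds
$$\theta_2\le\omega_3,\qquad\theta_3\le\omega_4,\qquad\theta_4\le\omega_5,\qquad\dots$$
can be proved without additional axioms. To our knowledge, none of them had been proved or shown to be unprovable, and ZFC was not known to put $\theta_2$ below $\aleph_\omega$. We show that both possibilities occur.

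\head{Theorem A}
(ZFC) Every $f:\omega_3\times\omega_2\to\omega$ is constant on a box. In particular, $\theta_2\le\omega_3$.

\head{Theorem B}
For every $k<\omega$ there is a cardinal preserving forcing extension of $L$ in which $\theta_d>\omega_{d+k}$ for all $d>4^k$.

\bigskip
Neither cardinal in Theorem A can be lowered (Corollary 6.5). The case $k=0$ of Theorem B is Todorcevic's result. The case $k=1$ shows that $\theta_d\le\omega_{d+1}$ is unprovable for every $d\ge5$. The remaining cases show that no bound $\theta_d\le\omega_{d+k}$ with fixed $k$ is provable for all $d$.

Our starting point is Irrgang's paper \cite{Ir09}. There a natural forcing is thinned out along a simplified morass. Each condition gets a small support, consisting of levels of the morass, and a reduction to each level. The chain condition is proved by forming a $\Delta$-system of supports and comparing reductions above its root. We run this argument at several consecutive cardinals, in a form that does not need complete embeddings. It yields colourings of pairs of $\omega_{m+2}$ by $\omega_m$ in which distinct rows almost never agree. We then compose these colourings. In the usual stepping-up argument each new side of a box gains one cardinal. We show that, among sufficiently many sides, there is always one that gains two.

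Irrgang points out in \cite{Ir09} that a construction along a gap-1 morass need not generalize to gap 2. Theorem A shows that for rectangles no such generalization exists. Its proof uses no forcing, but it keeps the two-dimensional picture. We build a chain of countable models inside a model of size $\omega_2$, and find a single countable set into which finite configurations can be reduced in both coordinates. The classical proof has to count the countable subsets of a model. We only need that stationarily many countable sets in our chain belong to the large model.

Several ingredients are known. Simplified morasses are due to Velleman \cite{Ve}. Lemma 3.2 is a form of the $\Delta$-property of Baumgartner and Shelah \cite{BS}, which Todorcevic derived from his $\rho$-functions \cite{To07}. Morgan \cite{Mo} showed how to read such functions off a morass. The forcing of Section 4 follows Todorcevic's forcing for $\omega_2$ and Baumgartner's method of shrinking intersections one cardinal at a time \cite{Ba}. The principles $G(m,\kappa)$ below were forced by Zapletal \cite{Za}, and $H(0)$ by Todorcevic. Related constructions along morasses are in \cite{Ir08}. We include proofs because we need many of these principles in one model. For polarized relations proved with elementary submodels under arithmetic assumptions, see Jones \cite{Jo}. Lemma 6.1 uses the familiar fact that suitable models are determined by their suprema (see \cite{BT,Sh}). The main new steps are Lemma 5.3 and Lemmas 6.1 and 6.2.

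We do not decide the bounds $\theta_3\le\omega_4$ and $\theta_4\le\omega_5$. Nor do we know whether ZFC proves $\theta_3<\aleph_\omega$.

\section{Boxes}

For sets of ordinals, $A<B$ means that every element of $A$ is below every element of $B$. The \emph{order pattern} of a tuple $\vec z$ of ordinals is the set $\{\langle i,j\rangle\mid z_i<z_j\}$. If the order pattern is constant on a box $\prod_i A_i$, then for $i\ne j$ either $A_i<A_j$ or $A_j<A_i$. We identify finite tuples from an infinite cardinal with elements of that cardinal.

The following is the classical stepping-up argument.

\head{Lemma 2.1}
If $\theta_d>\omega_n$, then $\theta_{d+1}>\omega_{n+1}$.
\pf Let $f:\omega_n^d\to\omega$ be constant on no box. Fix injections $e_\beta:\beta+1\to\omega_n$ for $\beta<\omega_{n+1}$. Given $\vec z\in\omega_{n+1}^{d+1}$, let $p$ be the least index at which $z_p$ is maximal. Colour $\vec z$ by its order pattern together with $f(\langle e_{z_p}(z_i)\mid i\ne p\rangle)$. Suppose this colouring is constant on $\prod_iA_i$. Then one side $A_p$ lies above the others. For any $\beta\in A_p$, the function $f$ is constant on the box $\prod_{i\ne p}e_\beta[A_i]$, a contradiction. $\Box$

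\bigskip
We will use three principles. Here $d,m,n<\omega$ and $\kappa$ is a cardinal.

\medskip\noindent
$G(m,\kappa)$: There is $g:\kappa\times\omega_{m+1}\to\omega_m$ such that, for all $x\ne x'$, the set $\{y\mid g(x,y)=g(x',y)\}$ is finite.

\medskip\noindent
$H(m)$: There is $h:\omega_{m+2}\times\omega_{m+2}\to\omega_m$ such that, for all $x\ne x'$, the set $\{y<\min\{x,x'\}\mid h(x,y)=h(x',y)\}$ is finite.

\medskip\noindent
$S(d,n,m)$: There are $f:\omega_n^d\to\omega$ and $f^*:\omega_n^d\to\omega_m$ such that $f^*$ has infinite range on every box on which $f$ is constant.

\medskip
We call the sets displayed in the first two principles \emph{agreement sets}. The identity function shows that $S(1,m,m)$ is true. If $S(d,n,0)$ holds, then the pair $\langle f,f^*\rangle$ witnesses $\theta_d>\omega_n$.

\section{Morasses}

Let $\lambda>\omega$ be regular. A simplified $(\lambda,1)$-morass consists of ordinals $\varphi_\alpha$ for $\alpha\le\lambda$, with $\varphi_\lambda=\lambda^+$, and families $\mathfrak F_{\alpha\beta}$ of order-preserving maps from $\varphi_\alpha$ to $\varphi_\beta$. For the axioms see \cite{Ve} or \cite[Section 3]{Ir09}. We only need the ranges
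$$\RR_\alpha=\{\operatorname{rng}(f)\mid f\in\mathfrak F_{\alpha\lambda}\}\qquad(\alpha<\lambda)$$
and the following properties.

\medskip\noindent
(M1) Every $X\in\RR_\alpha$ is a subset of $\lambda^+$ of order type $\varphi_\alpha<\lambda$.

\smallskip\noindent
(M2) If $\alpha<\beta<\lambda$, every member of $\RR_\alpha$ is contained in a member of $\RR_\beta$.

\smallskip\noindent
(M3) Any two ordinals below $\lambda^+$ lie in a common member of some $\RR_\alpha$.

\smallskip\noindent
(M4) If $X,X'\in\RR_\alpha$ and $x\in X\cap X'$, then $X\cap x=X'\cap x$.

\medskip
In the numbering of \cite{Ir09}, (M1) is (P0), (M2) follows from (P2), (M3) follows from (P4) and (P5), and (M4) is Lemma 3.1. All four remain true in cardinal preserving extensions. If $V=L$, there is a simplified $(\omega_{j+1},1)$-morass for every $j<\omega$ \cite{De,Ve}.

For distinct $x,x'<\lambda^+$, let $\lev(x,x')$ be the least $\alpha$ such that some $X\in\RR_\alpha$ contains both. For such an $X$ put
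$$D(x,x')=X\cap\min\{x,x'\}.$$
By (M4) this does not depend on $X$, and by (M1) it has size $<\lambda$. The \emph{support} of a set $u\subseteq\lambda^+$ is
$$\supp(u)=\{\lev(x,x')\mid x,x'\in u,\ x\ne x'\}.$$
Its \emph{reduction} to level $\alpha$ is
$$\{\otp(X\cap x)\mid X\in\RR_\alpha,\ x\in u\cap X\}\subseteq\varphi_\alpha .$$
By (M4), the reduction has size at most $|u|$.

\head{Lemma 3.1}
Let $x\ne x'$ and $y<\min\{x,x'\}$. If $y\notin D(x,x')$, then
$$\lev(x,x')<\lev(y,x)=\lev(y,x').$$
\pf Let $\alpha\ge\lev(x,x')$. By (M2), some $X\in\RR_\alpha$ contains $x$ and $x'$. By (M2) and (M4),
$$\lev(y,x)\le\alpha\iff y\in X\iff\lev(y,x')\le\alpha .$$
For $\alpha=\lev(x,x')$ all three statements are false. So both levels exceed $\lev(x,x')$, and then the equivalence shows that they are equal. $\Box$

\head{Lemma 3.2}
Let $\mu$ be regular, $\mu^{<\mu}=\mu$ and $\lambda=\mu^+$. Let $u_i\subseteq\lambda^+$ have size $<\mu$ for $i<\lambda$. Then there are $i\ne j$ such that $y\in D(x,x')$ whenever $x\in u_i\setminus u_j$, $x'\in u_j\setminus u_i$, $y\in u_i\cap u_j$ and $y<\min\{x,x'\}$.
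\pf We pass several times to subfamilies of size $\lambda$. First assume that the supports form a $\Delta$-system. Choose $\alpha<\lambda$ above its root. There are at most $\mu^{<\mu}=\mu$ possible reductions to level $\alpha$, so assume that all $u_i$ have the same reduction $\bar u$.

Let $u_i^+$ consist of $u_i$ and of all $z$ for which there are $X\in\RR_\alpha$ and $x\in u_i\cap X$ with $z\in X\cap x$ and $\otp(X\cap z)\in\bar u$. By (M4), such a $z$ is determined by $x$ and $\otp(X\cap z)$. Hence $|u_i^+|<\mu$. Assume that the $u_i^+$ form a $\Delta$-system with root $r$, and that $u_i\cap r$ does not depend on $i$.

Now any $i\ne j$ will do. Suppose $x,x',y$ are a counterexample. By symmetry we may assume $x<x'$. By Lemma 3.1,
$$\lev(x,x')<\lev(y,x)=\lev(y,x')\in\supp(u_i)\cap\supp(u_j)\subseteq\alpha .$$
So some $X\in\RR_\alpha$ contains $x$ and $x'$. Since $x\in u_i$, we have $\otp(X\cap x)\in\bar u$. Since $x<x'\in u_j$, it follows that $x\in u_j^+$. Thus $x\in u_i\cap r=u_j\cap r$, contrary to $x\notin u_j$. $\Box$

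\section{Thinning Out Along Morasses}

Throughout this section $\mu$ is regular and $\mu^{<\mu}=\mu$. A forcing is $\mu$-closed if decreasing sequences of length $<\mu$ have lower bounds.

Let $X,Y$ be sets. Suppose that to each unordered pair $x\ne x'$ from $X$ we have assigned sets
$$D(x,x')\subseteq E(x,x')\subseteq Y,\qquad |D(x,x')|\le\mu .$$
We want to add $t:X\times Y\to\mu$ such that rows $x$ and $x'$ agree at fewer than $\mu$ points of $E(x,x')$. The natural conditions are the functions $p:a_p\times b_p\to\mu$, where $a_p\subseteq X$ and $b_p\subseteq Y$ have size $<\mu$ and are regarded as part of $p$. Put $q\le p$ if $a_q\supseteq a_p$, $b_q\supseteq b_p$, $q\supseteq p$, and
$$q(x,y)\ne q(x',y)\quad\text{for distinct }x,x'\in a_p\text{ and }y\in E(x,x')\cap(b_q\setminus b_p).$$
This forcing need not satisfy the $\mu^+$-cc. We thin it out and let $\PP$ consist of those $p$ such that, for distinct $x,x'\in a_p$ and $y\in b_p\cap E(x,x')$,
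$$p(x,y)=p(x',y)\ \Longrightarrow\ y\in D(x,x').$$
Consider the following hypothesis.

\medskip\noindent
$(*)$ If $a_i\subseteq X$ and $b_i\subseteq Y$ have size $<\mu$ for $i<\mu^+$, then there are $i\ne j$ such that $b_i\cap b_j\cap E(x,x')\subseteq D(x,x')$ for all $x\in a_i\setminus a_j$ and $x'\in a_j\setminus a_i$.

\head{Theorem 4.1}
Assume $(*)$. Then $\PP$ is $\mu$-closed, satisfies the $\mu^+$-cc, and adds a function $t:X\times Y\to\mu$ such that for all $x\ne x'$
$$|\{y\in E(x,x')\mid t(x,y)=t(x',y)\}|<\mu .$$
\pf The union of a decreasing sequence of length $<\mu$ is a lower bound. To add a row or a column to a condition, fill the new entries with pairwise distinct values that have not been used. So the union $t$ of a generic filter is total. If $p$ is in the filter and $x,x'\in a_p$, then the displayed set is contained in $b_p$.

Let $p_i:a_i\times b_i\to\mu$ be conditions for $i<\mu^+$. We may assume that the $a_i$ and the $b_i$ form $\Delta$-systems with roots $a$ and $b$, and that the $p_i$ agree on $a\times b$. The set $\bigcup\{D(x,x')\mid x,x'\in a,\ x\ne x'\}$ has size $\le\mu$, so we may also assume that it is disjoint from every $b_i\setminus b$. Choose $i\ne j$ by $(*)$. Extend $p_i\cup p_j$ to a function $q$ on $(a_i\cup a_j)\times(b_i\cup b_j)$ by pairwise distinct unused values.

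To see that $q\in\PP$, suppose $x\ne x'$, $y\in E(x,x')$ and $q(x,y)=q(x',y)$. Neither entry is new. If both belong to $p_i$, or both to $p_j$, then $y\in D(x,x')$. Otherwise $y\in b$, one of $x,x'$ is in $a_i\setminus a$, and the other is in $a_j\setminus a$. Then $y\in D(x,x')$ by the choice of $i,j$.

To see that $q\le p_i$, suppose in addition that $x,x'\in a_i$ and $y\in b_j\setminus b$. As neither entry is new, $x,x'\in a$. Then $y\in D(x,x')$ contradicts our assumption on $b_j\setminus b$. In the same way $q\le p_j$. $\Box$

\head{Lemma 4.2}
Each of the following can be added by a $\mu$-closed forcing with the $\mu^+$-cc.

\smallskip\noindent
(a) Given sets $E(x,x')$ of size $\le\mu$, a function $t$ as in Theorem 4.1.

\smallskip\noindent
(b) Given a simplified $(\mu^+,1)$-morass, a function $t:\mu^{++}\times\mu^{++}\to\mu$ such that $|\{y<\min\{x,x'\}\mid t(x,y)=t(x',y)\}|<\mu$ for all $x\ne x'$.

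\smallskip\noindent
(c) Given $\kappa$, and if $\mu=\nu^+$ with $\nu$ infinite, a function $t:\kappa\times\mu\to\nu$ such that $|\{y\mid t(x,y)=t(x',y)\}|\le\nu$ for all $x\ne x'$.
\pf (a) Take $D=E$. Then $(*)$ is trivial.

(b) Take $X=Y=\mu^{++}$, let $E(x,x')$ be the ordinal $\min\{x,x'\}$, and let $D$ be as in Section 3. To check $(*)$, put $u_i=a_i\cup b_i$. We may assume that the $u_i$ form a $\Delta$-system with root $r$ and that $a_i\cap r$ is constant. Then $a_i\setminus a_j\subseteq u_i\setminus u_j$ for $i\ne j$, and Lemma 3.2 applies.

(c) This is the usual forcing for eventually different functions. Conditions are functions $p:a_p\times\delta_p\to\nu$ with $a_p\in[\kappa]^{\le\nu}$ and $\delta_p<\mu$. An extension $q$ must be one-to-one on $a_p\times\{y\}$ for each $y\in\delta_q\setminus\delta_p$. Closure and the required density statements are clear. Among $\mu^+$ conditions, the $\Delta$-system lemma gives two with the same $\delta_p$ that agree on their common domain. Their union extends both. $\Box$

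\head{Theorem 4.3}
Assume $V=L$. Let $N<\omega$ and let $\kappa$ be a cardinal. There is a cardinal preserving extension in which $G(m,\kappa)$ and $H(m)$ hold for all $m\le N$.
\pf We force in stages $j=N+1,N,\dots,0$, in this order. Stage $j$ is a finite iteration of forcings from Lemma 4.2 with $\mu=\omega_j$. Everything up to the end of stage $j$ is $\mu$-closed, so $\mu^{<\mu}=\mu$ holds throughout that stage. Hence every step preserves cardinals.

At the beginning of stage $j$ we have functions
$$g^m:\kappa\times\omega_{m+1}\to\omega_m\quad(j\le m\le N),\qquad h^m:\omega_{m+2}^2\to\omega_m\quad(j<m\le N),$$
all of whose agreement sets have size $\le\omega_j$. For $j=N+1$ this is vacuous. For each of these functions, apply Lemma 4.2(a) to its agreement sets and replace the function by its pair with the generic $t$. The values can still be coded in $\omega_m$, and the agreement sets now have size $<\omega_j$. If $j\le N$, add $h^j$ by Lemma 4.2(b), using a morass from $L$. If $j>0$, add $g^{j-1}$ by Lemma 4.2(c).

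This gives the hypothesis for the next stage. After stage $0$ all agreement sets are finite. $\Box$

\section{Colourings Without Monochromatic Boxes}

We now work in ZFC and derive instances of $S(d,n,m)$ from $G$ and $H$.

\head{Lemma 5.1}
Let $g$ witness $G(m,\kappa)$. If $A\subseteq\kappa$ and $U\subseteq\omega_{m+1}$ are infinite, then $g$ has infinite range on $A\times U$.
\pf Given distinct $x_1,\dots,x_l\in A$, choose $y\in U$ outside their finitely many agreement sets. The values $g(x_1,y),\dots,g(x_l,y)$ are distinct. $\Box$

\head{Lemma 5.2}
Let $h$ witness $H(n)$, and let $A<B$ be countably infinite subsets of $\omega_{n+2}$. After shrinking $A$ and $B$ to infinite subsets, one of the following holds.

\smallskip\noindent
(I) For every $x\in B$, the function $h(x,\cdot)$ is finite-to-one on $A$.

\smallskip\noindent
(II) There is an injection $\psi:B\to\omega_n$ such that, for every $x\in B$, we have $h(x,y)=\psi(x)$ for all but finitely many $y\in A$.

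\smallskip\noindent
Both alternatives are inherited by infinite subsets of $A$ and $B$.
\pf Every function on an infinite set is one-to-one or constant on an infinite subset. By diagonalizing over $B$, we shrink $A$ so that each $h(x,\cdot)$ is one-to-one or constant on a cofinite subset of $A$. Then we shrink $B$ so that the same case occurs for all $x\in B$. The first case gives (I). In the second case let $\psi(x)$ be the constant value. If $x\ne x'$ and $\psi(x)=\psi(x')$, then the agreement set of $x,x'$ contains almost all of $A$, which is impossible. $\Box$

\bigskip
Under (I), any point of $B$ turns $A$ into an infinite subset of $\omega_n$. Under (II), the points of $A$ do the same for $B$ in the limit. The next lemma finds one side of a box that serves many others in the same way.

\head{Lemma 5.3}
Let $d^+=2$ if $d=1$, and $d^+=4d-3$ if $d\ge2$. Put $e=d^+-d-1$. Assume $S(d,n,m+e)$, $H(n)$, and $G(m+s,\omega_{n+2})$ for all $s<e$. Then $S(d^+,n+2,m)$ holds.
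\pf Let $\langle f,f^*\rangle$, $h$ and $g^{m+s}$ be witnesses. Write $h\{z,z'\}$ for $h(\max\{z,z'\},\min\{z,z'\})$.

Let $p<d^+$, and let $I=\langle i_1,\dots,i_d\rangle$ be a sequence of distinct indices below $d^+$, all different from $p$. Let $j_0<\dots<j_{e-1}$ be the remaining indices. For $\vec z\in\omega_{n+2}^{d^+}$ define
$$\ell_{pI}(\vec z)=\langle h\{z_p,z_{i_1}\},\dots,h\{z_p,z_{i_d}\}\rangle\in\omega_n^d .$$
By downward recursion on $s\le e$, define functions $v^s_{pI}$ with values in $\omega_{m+s}$:
$$v^e_{pI}(\vec z)=f^*(\ell_{pI}(\vec z)),\qquad v^s_{pI}(\vec z)=g^{m+s}\bigl(z_{j_s},v^{s+1}_{pI}(\vec z)\bigr).$$
Note that $v^{s+1}_{pI}$ does not depend on the coordinate $j_s$. Let $F(\vec z)<\omega$ code the order pattern of $\vec z$ and all the numbers $f(\ell_{pI}(\vec z))$. Let $F^*(\vec z)<\omega_m$ code all the ordinals $v^0_{pI}(\vec z)$.

Suppose that $F$ is constant on a box $\mathbf A=\prod_{i<d^+}A_i$. We must show that $F^*$ has infinite range on $\mathbf A$, and we are free to shrink the sides. They are linearly ordered by $<$. By Lemma 5.2 we may assume that every pair of sides satisfies (I) or (II). Say that the upper side \emph{owns} the pair if (I) holds, and that the lower side owns it otherwise.

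Some side owns $d$ pairs in which it is the upper side, or $d$ pairs in which it is the lower side. This is trivial for $d=1$. If it failed for $d\ge2$, each side would own at most $2(d-1)$ pairs, and the lowest side at most $d-1$. There would then be fewer than $2(d-1)d^+$ pairs. But $\binom{d^+}{2}=2(d-1)d^+$.

Let $A_p$ be such a side, and let $I$ list the indices of its $d$ partners. We claim that $\ell_{pI}[\mathbf A]$ contains a box $\mathbf B\subseteq\omega_n^d$.

\medskip\noindent
{\it Case 1}: The partners lie below $A_p$.

\smallskip\noindent
Fix $x\in A_p$. By (I), each set $h[\{x\}\times A_{i_s}]$ is infinite. Let $\mathbf B$ be the product of these sets.

\medskip\noindent
{\it Case 2}: The partners lie above $A_p$.

\smallskip\noindent
Let $\psi_s:A_{i_s}\to\omega_n$ be given by (II), and let $\mathbf B=\prod_s\psi_s[A_{i_s}]$. For any choice of $z_{i_s}\in A_{i_s}$, all but finitely many $z_p\in A_p$ satisfy $h(z_{i_s},z_p)=\psi_s(z_{i_s})$ for all $s$ simultaneously. So $\mathbf B\subseteq\ell_{pI}[\mathbf A]$.

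\medskip
Since $F$ is constant on $\mathbf A$, the function $f$ is constant on $\mathbf B$. Hence $f^*$ has infinite range on $\mathbf B$, and $v^e_{pI}$ has infinite range on $\mathbf A$. Suppose that $U=v^{s+1}_{pI}[\mathbf A]$ is infinite. As $v^{s+1}_{pI}$ does not depend on the coordinate $j_s$, we have
$$v^s_{pI}[\mathbf A]=g^{m+s}[A_{j_s}\times U],$$
which is infinite by Lemma 5.1. So $v^0_{pI}$, and with it $F^*$, has infinite range on $\mathbf A$. $\Box$

\head{Theorem 5.4}
Let $k<\omega$ and $N=4^k+1+k$. Assume $G(m,\omega_N)$ and $H(m)$ for all $m\le N$. Then $\theta_d>\omega_{d+k}$ for all $d>4^k$.
\pf Put $d_l=4^l+1$, so that $d_0=2$ and $d_{l+1}=4d_l-3$. We show by induction on $l\le k$ that
$$S(d_l,\,m+d_l+l,\,m)\quad\text{holds whenever }m+d_l+l\le N .$$
For $l=0$, apply Lemma 5.3 to $S(1,m,m)$. For the successor step let $m+d_{l+1}+l+1\le N$, and put
$$e=d_{l+1}-d_l-1,\qquad n=(m+e)+d_l+l .$$
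Then $n+2=m+d_{l+1}+l+1$. The induction hypothesis gives $S(d_l,n,m+e)$, and Lemma 5.3 gives $S(d_{l+1},n+2,m)$.

Taking $l=k$ and $m=0$, we get $\theta_{d_k}>\omega_{d_k+k}$. Lemma 2.1 extends this to all $d\ge d_k$. $\Box$

\bigskip
Theorems 4.3 and 5.4 prove Theorem B.

\section{Infinite Rectangles In ZFC}

Let $\mu$ be an infinite cardinal, $\lambda=\mu^{++}$ and $\kappa=\lambda^+$. Theorem A is the case $\mu=\omega$. Fix colourings $f_i:\kappa\times\lambda\to\mu$ for $i<\mu$, and a large regular cardinal $\chi$.

For a finite partial function $t$ from $\mu\times\kappa$ to $\mu$ and a finite $e\subseteq\lambda$, let $w(t,e)$ be the least $y\in\lambda\setminus e$ such that
$$f_i(x,y)=t(i,x)\quad\text{for all }\langle i,x\rangle\in\dom(t).$$
If there is no such $y$, let $w(t,e)=0$. Given $P\subseteq\kappa$ and $x<\kappa$, put
$$W(P,x)=\{w(t,e)\mid\dom(t)\subseteq\mu\times(P\cup\{x\}),\ e\subseteq P\cap\lambda\}.$$
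Call $x$ \emph{tame over} $P$ if $x\notin P$ and $W(P,x)\subseteq P$. Note that $W(P,x)\subseteq\lambda$, and that $|W(P,x)|\le\mu$ if $|P|\le\mu$.

\head{Lemma 6.1}
There are a continuous increasing sequence $\langle P_\xi\mid\xi<\mu^+\rangle$ of subsets of $\kappa$ of size $\mu$ and a club $C\subseteq\mu^+$ such that, for every $\xi\in C$, some $x_\xi\in P_{\xi+1}$ is tame over $P_\xi$.
\pf Fix a sequence $\vec\pi$ of surjections $\pi_\eta:\lambda\to\eta$ for $0<\eta<\kappa$. Choose $Q\prec H(\chi)$ of size $\lambda$ such that $\lambda\subseteq Q$, the objects $\mu$, $\vec\pi$ and $\langle f_i\mid i<\mu\rangle$ belong to $Q$, and $\gamma=Q\cap\kappa$ is an ordinal of cofinality $\lambda$.

We build a continuous increasing chain of models $N_\xi\prec Q$ of size $\mu$ for $\xi<\mu^+$, and put $P_\xi=N_\xi\cap\kappa$. Start with $\mu\cup\{\mu,\vec\pi\}\subseteq N_0$. Choose $N_{\xi+1}$ so that

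\medskip\noindent
(1) $\xi$ and $\sup P_\xi$ belong to $N_{\xi+1}$;

\smallskip\noindent
(2) $W(P_\xi,\gamma)\subseteq N_{\xi+1}$;

\smallskip\noindent
(3) if some $x<\gamma$ is tame over $P_\xi$, then one such $x$ belongs to $N_{\xi+1}$.

\medskip\noindent
All these objects lie in $Q$, since $\lambda\subseteq Q$ and $\operatorname{cf}(\gamma)>\mu$. By (2), $\gamma$ is tame over $P_\xi$ for every limit $\xi$.

Let $M=\bigcup_\xi P_\xi$. We claim that $M\in Q$. The model $\bigcup_\xi N_\xi$ contains all ordinals below $\mu^+$, so $\alpha=M\cap\lambda$ is an ordinal below $\lambda$. Let $\beta=\sup M$. Then $\beta<\gamma$, because $|M|=\mu^+<\operatorname{cf}(\gamma)$. By (1), the ordinals $\sup P_\xi$ form a club in $\beta$ of order type $\mu^+$, and this club is contained in $M$. By elementarity,
$$M\cap\eta=\pi_\eta[\alpha]\quad\text{for all }\eta\in M\setminus\{0\}.$$
Suppose that $M'\subseteq\beta$ also contains a club in $\beta$ and satisfies the same equations. Then $M\cap M'$ is unbounded in $\beta$, and $M\cap\eta=M'\cap\eta$ for every $\eta\in M\cap M'$. So $M'=M$. Thus $M$ is definable from $\alpha,\beta,\vec\pi\in Q$, which proves the claim.

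By elementarity, $Q$ contains a continuous increasing sequence $\langle P'_\xi\mid\xi<\mu^+\rangle$ of sets of size $\mu$ with union $M$. Each $P'_\xi$ belongs to $Q$. Let $C$ be a club of limit ordinals $\xi$ with $P_\xi=P'_\xi$. For $\xi\in C$, the statement that some $x<\kappa$ is tame over $P_\xi$ has parameters in $Q$ and is witnessed by $\gamma$. So it has a witness below $\gamma$. Now apply (3). $\Box$

\bigskip
The points $x_\xi$ have been chosen without reference to any particular column. This lets us choose a column afterwards, outside the set $M$ that contains them.

\head{Lemma 6.2}
There are $P\subseteq\kappa$, $x^*\in\kappa\setminus P$ and $y^*\in\lambda\setminus P$ such that the following hold for every finite $s\subseteq\mu$.

\smallskip\noindent
(a) If $b\subseteq(P\cap\lambda)\cup\{y^*\}$ is finite, then infinitely many $x\in P$ satisfy $f_i(x,y)=f_i(x^*,y)$ for all $i\in s$ and $y\in b$.

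\smallskip\noindent
(b) If $a\subseteq P\cup\{x^*\}$ is finite, then infinitely many $y\in P\cap\lambda$ satisfy $f_i(x,y)=f_i(x,y^*)$ for all $i\in s$ and $x\in a$.
\pf Take $P_\xi$, $x_\xi$ and $C$ from Lemma 6.1, and let $M=\bigcup_\xi P_\xi$. Since $|M|<\lambda$, there is $y^*\in\lambda\setminus M$. Choose $N\prec H(\chi)$ of size $\mu$ with $\mu\subseteq N$ such that $\mu$, $y^*$, $C$, $\langle P_\xi\mid\xi<\mu^+\rangle$ and $\langle f_i\mid i<\mu\rangle$ belong to $N$. Then $\delta=N\cap\mu^+\in C$ and $N\cap M=P_\delta$. Put $P=P_\delta$ and $x^*=x_\delta$. Note that $x^*\in M\setminus N$.

(a) Let $Z$ be the set of $x\in M$ that satisfy the required equations. The set $b$ and the finitely many values $f_i(x^*,y)$ belong to $N$, so $Z\in N$. Since $x^*\in Z\setminus N$, the set $Z$ is infinite. By elementarity $Z\cap N=Z\cap P$ is infinite.

(b) Define $t$ on $s\times a$ by $t(i,x)=f_i(x,y^*)$. Let $e\subseteq P\cap\lambda$ be finite. The point $y^*\notin e$ satisfies the equations given by $t$. So $w(t,e)$ satisfies them too and lies outside $e$. Since $x^*$ is tame over $P$, we have $w(t,e)\in P$. As $e$ was arbitrary, $P\cap\lambda$ contains infinitely many solutions. $\Box$

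\head{Theorem 6.3}
For every infinite cardinal $\mu$, every $f:\mu^{+++}\times\mu^{++}\to\mu$ is constant on a box.
\pf Apply Lemma 6.2 with $f_i=f$ for all $i$, and let $k=f(x^*,y^*)$. Suppose that $a\subseteq P$ and $b\subseteq P\cap\lambda$ are finite and that $f$ has constant value $k$ on
$$(a\cup\{x^*\})\times(b\cup\{y^*\}).$$
This is true for $a=b=\emptyset$. By (a) we can add a new point to $a$ and keep this property. By (b) we can do the same for $b$. Alternating these steps $\omega$ times produces the box. $\Box$

\bigskip
This proves Theorem A. We end with two consequences. The first should be compared with the theorem of Prikry and Mills that some $2$-colouring of $\omega_1^3$ is constant on no box (see \cite{To94}).

\head{Corollary 6.4}
Every colouring of $\omega_3\times\omega_2\times\omega$ with finitely many colours is constant on a box.
\pf Let $c$ be the colouring and $\mathcal U$ a nonprincipal ultrafilter on $\omega$. Put $f_n(x,y)=c(x,y,n)$ for $n<\omega$, and let $f_\omega$ be the pointwise $\mathcal U$-limit of the $f_n$. Apply Lemma 6.2 to these countably many colourings, and let $k=f_\omega(x^*,y^*)$. We enlarge finite sets $a\subseteq P$, $b\subseteq P\cap\omega_2$ and $s\subseteq\omega$ so that each $f_n$ with $n\in s\cup\{\omega\}$ has constant value $k$ on $(a\cup\{x^*\})\times(b\cup\{y^*\})$. Lemma 6.2 lets us enlarge $a$ and $b$. Since $f_\omega$ is the $\mathcal U$-limit, $\mathcal U$-almost every $n$ can be added to $s$. $\Box$

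\head{Corollary 6.5}
For every cardinal $\kappa_0$ of $L$ there is a cardinal preserving extension of $L$ in which the following holds. For infinite cardinals $\nu'\le\nu\le\kappa_0$, every $f:\nu\times\nu'\to\omega$ is constant on a box if and only if $\nu\ge\omega_3$ and $\nu'\ge\omega_2$.
\pf Force $G(0,\kappa_0)$ and $H(0)$ by Theorem 4.3. By Lemma 5.1, the relation fails when $\nu'\le\omega_1$. By Lemma 5.3 with $d=1$, we have $S(2,2,0)$, so it fails for $\nu=\nu'=\omega_2$. In all other cases it holds by Theorem A. $\Box$

\end{document}
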